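\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator{\perf}{\mathsf{Perf}}
\DeclareMathOperator{\spc}{Spc}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\lred}{\mathsf{lred}}
\newcommand{\ser}{\mathsf{Ser}}
\newcommand{\tri}{\vartriangle}
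\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary proof that the Balmer spectrum \\ is open in the Matsui spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2024, Ito and Matsui showed that a reduced quasi-projective scheme $X$, in the form of the Balmer spectrum of $\perf X$, is an open ringed subspace of the Matsui spectrum of $\perf X$. We derive their theorem from a two-line observation: if a tensor triangulated category is generated by the unit and an object $C$, then every thick subcategory containing $C$ and $C\otimes C$ is an ideal. The proof is self-contained. It uses neither Thomason's classification theorem, nor the Thomason--Trobaugh localization theorem, nor any earlier result about either spectrum. As applications, we obtain an elementary proof of the Bondal--Orlov and Ballard reconstruction theorems, and a necessary and sufficient condition for openness in any rigid tensor triangulated category.
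\end{abstract}

\tableofcontents

\section{Introduction}

This note gives a short proof, starting from the definitions, of the main theorem of Ito and Matsui \cite[Theorem 3.2]{IM25}.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $X$ be a noetherian scheme with an ample line bundle, for instance a quasi-projective scheme over a field. Then $\spc_\otimes\perf X$ is an open subset of $\spc_\tri\perf X$, and there are isomorphisms of ringed spaces
\[
(\spc_\otimes\perf X,\ \cO_\tri|_{\spc_\otimes\perf X})\cong(\spec_\otimes\perf X)_\red\cong X_\red .
\]
\end{theorem}

Here $\spec_\otimes=(\spc_\otimes,\cO_\otimes)$ is the \textbf{Balmer spectrum} \cite{Bal02,Bal05}, which is defined using the tensor product, and $\spec_\tri=(\spc_\tri,\cO_\tri)$ is the \textbf{Matsui spectrum} \cite{Mat21,Mat23}, which is defined without it. We know of two earlier proofs.
\begin{itemize}
\item Ito and Matsui treat quasi-projective schemes over an algebraically closed field. They consider primes containing several twists of the structure sheaf of a hyperplane section. They show that these are ideals by applying Orlov's generation theorem \cite[Theorem 4]{Orl09} twice, with an induction on twists in between.
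\item Matsukawa \cite[version 1, Theorem 2.11]{Mka25} treats all noetherian schemes; see \cite[Section 2]{Ito25} for a concise account. The argument there reduces to the affine case, using a generator of $\perf X$, Thomason's classification of ideals \cite{Tho97}, the localization theorem \cite{TT90}, and the behavior of $\spc_\tri$ under quotients and idempotent completion.
\end{itemize}
Both proofs also take three earlier theorems as input.
\begin{itemize}
\item[(A)] Balmer's isomorphism $X\cong\spec_\otimes\perf X$ \cite{Bal05}, which rests on \cite{Tho97} and \cite{TT90}.
\item[(B)] Matsui's comparison of the two notions of prime \cite{Mat21}, which gives $\spc_\otimes\perf X\subset\spc_\tri\perf X$.
\item[(C)] Matsui's comparison of the two structure sheaves \cite{Mat23}. The centers involved are computed there by the gluing technique of \cite{BF07}.
\end{itemize}

Our starting point is the following formal statement.

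\begin{lemma}[Lemma \ref{lem:key} (i)]\label{lem:intro}
If a tensor triangulated category is generated by $\one$ and $C$, then every thick subcategory containing $C$ and $C\otimes C$ is a $\otimes$-ideal.
\end{lemma}

For $X\subset\mathbb P^N$ and a coordinate $t_i$, take $C$ to be the sum of the cones of $t_i^n\colon\cO\to\cO(n)$ for $1\le n\le N$. This object vanishes on the chart $t_i\ne0$, and containing $C$ and $C\otimes C$ is an open condition. So every point of $X$ has a neighborhood consisting of ideals. For a reader who grants (A), (B), (C) and the standard generator of $\perf X$, this is the entire proof.

We do not assume these results. The lemma applies to all thick subcategories, prime or not, and the same object $C$ shows that the categories defining the structure sheaves are locally generated by the unit. As a result, (A), (B) and (C) come out of the proof of Theorem \ref{thm:intro}, at the cost of one nilpotence argument for complexes with cohomology of finite length. The geometric inputs are the Koszul complex and clearing denominators. In particular, the reconstruction theorem of Bondal--Orlov \cite{BO01} and Ballard \cite{Ball11} acquires a proof by the same elementary means (Corollary \ref{cor:BO}). For more general reconstruction theorems, see \cite{Ito25,IO26}. In the last section we show that the hypothesis of Lemma \ref{lem:intro} is also necessary for openness (Proposition \ref{prop:criterion}).

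Finally, let us say which ideas are borrowed. Testing the ideal property on generators is due in this context to \cite[Proposition 5.3]{HO22} and \cite[Lemma 3.1]{IM25}, and both earlier proofs define their open sets by tensoring some object with a generator. The lemmas of Section \ref{sec:prelim} are standard. Lemma \ref{lem:key} (ii) is the formal half of (B). Lemma \ref{lem:local} is the easiest case of the tensor nilpotence method of Hopkins, Neeman and Thomason \cite{Hop87,Nee92,Tho97}. Computing a center by evaluation at the unit goes back to \cite[Proposition 8.1]{Bal02} and \cite[Lemma 4.10]{Rou10}, and Corollary \ref{cor:BO} is deduced from the theorem as in \cite{IM25}. Our contribution is Lemma \ref{lem:intro}, its converse, and the resulting route to Theorem \ref{thm:intro}.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}\label{not}
We write $\gen{\,\cdots}$ for the thick subcategory generated by the listed objects. In Sections \ref{sec:prelim} and \ref{sec:proof}, $X$ is a noetherian scheme with an ample line bundle $\cO(1)$. After passing to a power, we may assume that $\cO(1)$ has global sections $t_0,\dots,t_N$ with no common zero. A \textbf{form} is a global section $s$ of some $\cO(d)$ with $d\ge1$, and $X_s$ is its nonvanishing locus. By ampleness, $X$ is separated, the sets $X_s$ are a basis of its topology, and every coherent sheaf is a quotient of a finite sum of sheaves $\cO(n)$.

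Tensor products are derived, and points need not be closed. For $F\in\perf X$ and $x\in X$, put
\[
\supp F:=\{y\in X\mid F_y\not\cong0\},\qquad \cS(x):=\{G\in\perf X\mid G_x\cong0\}.
\]
Supports are closed. The cone of a form $s\colon\cO\to\cO(d)$ has support $X\setminus X_s$. Every closed subset of $X$ is the common zero locus of finitely many forms, and hence the support of the tensor product of their cones.
\end{notation}

\begin{definition}\label{def}
Let $\cT$ be an essentially small triangulated category.
\begin{enumerate}
\item Any set of thick subcategories of $\cT$ carries the \textbf{Balmer topology}. Its open subsets are cut out by the sets $U(\cE):=\{\cI\mid\cI\cap\cE\ne\emptyset\}$, where $\cE$ is a collection of objects. For a set $V$ of thick subcategories, put $\cT(V):=\cT/\bigcap_{\cP\in V}\cP$.
\item The \textbf{center} $Z(\cT)$ is the ring of natural endomorphisms $\eta$ of $\id_\cT$ that commute with the shift. We call $\eta$ \textbf{locally nilpotent} if each $\eta_F$ is nilpotent, and write $Z(\cT)_\lred$ for the quotient by the ideal of such elements.
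\item A thick subcategory $\cP$ is a \textbf{prime thick subcategory} if there is a least thick subcategory $\cP^+$ strictly containing it. These form the space $\spc_\tri\cT$. The sheaf $\cO_\tri$ on it is associated with the presheaf $V\mapsto Z(\cT(V))_\lred$.
\item Let $(\cT,\otimes,\one)$ be a tensor triangulated category (\textbf{tt-category}). A \textbf{$\otimes$-ideal} is a thick subcategory stable under tensoring with all objects. It is a \textbf{prime $\otimes$-ideal} if it is proper and its complement is closed under $\otimes$. These form the space $\spc_\otimes\cT$. The sheaf $\cO_\otimes$ on it is associated with the presheaf $V\mapsto\End_{\cT(V)}(\one)$.
\item A tt-category is \textbf{rigid} if every object $K$ has a dual $K^\vee$, as is the case in $\perf X$. By the triangle identities, $K$ is then a direct summand of $K\otimes K^\vee\otimes K$.
\end{enumerate}
\end{definition}

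\begin{remark}
The sheaf $\cO_\tri$ is that of \cite[Definition 4.1]{Mat23}. The idempotent completion taken there makes no difference, since central elements extend uniquely to summands. The summary in \cite{IM25}, which refers to \cite{Mat23} for the construction, omits the subscript $\lred$. It is needed for the conclusion of their theorem: on $\spec k[\varepsilon]/(\varepsilon^2)$, multiplication by $\varepsilon$ is a nonzero nilpotent central element.
\end{remark}

The next two lemmas are well known. We include their proofs so that the whole argument is on the page.

\begin{lemma}\label{lem:ample}
Let $A,B\in\perf X$, and let $s$ be a form of degree $d$.
\begin{enumerate}
\item We have $\perf X=\gen{\cO,\cO(1),\dots,\cO(N)}$.
\item The map $\varinjlim_n\Hom(A,B(nd))\to\Hom(A|_{X_s},B|_{X_s})$, $u\mapsto u/s^n$, is bijective.
\item If $u\colon A\to B$ restricts to zero on $X_s$, then $u=0$ in $\perf X/\cI$ for every thick subcategory $\cI$ containing the objects that vanish on $X_s$.
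\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the Koszul complex $0\to\cO\to\cO(1)^{\oplus(N+1)}\to\dots\to\cO(N+1)\to0$ of $t_0,\dots,t_N$ is exact. Its twists show that the right-hand side contains every $\cO(n)$. Resolve $A$ by a bounded above complex $L$ of finite sums of such sheaves, and consider the triangle $L^{\ge m}\to A\to L^{<m}$ of brutal truncations. Since $X$ has finite cohomological dimension for quasi-coherent sheaves, $\Hom(A,L^{<m})=H^0(X,A^\vee\otimes L^{<m})$ vanishes for $m\ll0$. Then $A$ is a summand of $L^{\ge m}$.

For (ii), represent $A^\vee\otimes B$ by a bounded complex $E$ of coherent sheaves. For an affine open $W$ on which $\cO(1)$ is trivial, $\varinjlim\Gamma(W,E(nd))=\Gamma(W\cap X_s,E)$. Now take $H^0$ of the \v Cech complexes for a finite cover by such opens.

For (iii), part (ii) gives $s^nu=0$ for some $n$, and $s^n\colon B\to B(nd)$ is invertible modulo $\cI$.
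\end{proof}

\begin{lemma}\label{lem:nil}
Let $\Phi$ be an exact endofunctor of a triangulated category $\cD$, and let $\theta\colon\Phi\to\id_\cD$ be a natural transformation commuting with the shift. Put $\theta^n_M:=\theta_M\circ\theta_{\Phi M}\circ\dots\circ\theta_{\Phi^{n-1}M}$. Then the objects $M$ such that $\theta^n_M=0$ for some $n$ form a thick subcategory.
\end{lemma}

\begin{proof}
Closure under shifts and summands is clear. Let $M'\xrightarrow{f}M\xrightarrow{g}M''$ be an exact triangle with $\theta^n_{M'}=0$ and $\theta^n_{M''}=0$. By naturality $g\,\theta^n_M=0$, so $\theta^n_M=fh$ for some $h\colon\Phi^nM\to M'$. Then $\theta^{2n}_M=fh\,\theta^n_{\Phi^nM}=f\,\theta^n_{M'}\,\Phi^n(h)=0$.
\end{proof}

\section{An elementary proof of openness}\label{sec:proof}

We begin with the formal part of the argument.

\begin{lemma}\label{lem:key}
Let $\cT$ be a tt-category.
\begin{enumerate}
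\item If $\cT=\gen{\one,C}$, then every thick subcategory $\cI$ containing $C$ and $C\otimes C$ is a $\otimes$-ideal.
\item If $\cT$ is rigid, then a $\otimes$-ideal $\cP$ that is a prime thick subcategory is a prime $\otimes$-ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
For a thick subcategory $\cI$ and an object $A$, the subcategory $(\cI:A):=\{B\mid A\otimes B\in\cI\}$ is thick.

In (i), $(\cI:C)$ contains $\one$ and $C$, so it is $\cT$. Hence, for every $F\in\cI$, the subcategory $(\cI:F)$ contains $\one$ and $C$, so it is $\cT$ as well.

In (ii), pick $K\in\cP^+\setminus\cP$, and suppose that $A\otimes B\in\cP$ with $A,B\notin\cP$. Then $(\cP:A)$ contains $\cP$ and $B$, hence $K$. So $(\cP:K)$ contains $\cP$ and $A$, hence $K$. Thus $\cP$ contains $K\otimes K^\vee\otimes K$ and its summand $K$, a contradiction.
\end{proof}

The following lemma takes the place of the classification of $\otimes$-ideals.

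\begin{lemma}\label{lem:local}
Let $K\in\perf X$, and let $x$ be the generic point of an irreducible component of $\supp K$. Then every $\otimes$-ideal $\cI\supsetneq\cS(x)$ contains $K$.
\end{lemma}

\begin{proof}
Choose $F\in\cI$ with $F_x\not\cong0$, and complete the coevaluation map to a triangle
\[
W\xrightarrow{\ \xi\ }\cO\longrightarrow F^\vee\otimes F .
\]
By Nakayama's lemma $F_x\otimes k(x)\not\cong0$. So the coevaluation is split injective over $k(x)$, and $\xi_x\otimes k(x)=0$. The cohomology of $K_x$ has finite length, so $K_x\in\gen{k(x)}$ in $D(\cO_{X,x})$. By Lemma \ref{lem:nil} with $\theta=\xi_x\otimes-$, there is an $n$ such that
\[
u:=\xi^{\otimes n}\otimes K\colon W^{\otimes n}\otimes K\to K
\]
has $u_x=0$. Since its source is perfect, $u$ vanishes on a neighborhood $X_s$ of $x$. So $u=0$ in $\perf X/\cI$ by Lemma \ref{lem:ample} (iii). But $u$ is also invertible there, being a composite of maps $\xi\otimes A$, whose cones $F^\vee\otimes F\otimes A$ lie in $\cI$. Hence $K\in\cI$.
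\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $X$ be a noetherian scheme with an ample line bundle, and put $\cT=\perf X$. Then $\spc_\otimes\cT$ is an open subset of $\spc_\tri\cT$, and the map $x\mapsto\cS(x)$ induces isomorphisms of ringed spaces
\[
X_\red\cong(\spec_\otimes\cT)_\red\cong(\spc_\otimes\cT,\ \cO_\tri|_{\spc_\otimes\cT}).
\]
If $X$ is a scheme over a field $k$, these are isomorphisms over $k$.
\end{theorem}

\begin{proof}
For $0\le i\le N$, put
\[
C_i:=\bigoplus_{n=1}^N\cone\bigl(t_i^n\colon\cO\to\cO(n)\bigr).
\]
Then $C_i$ vanishes on $X_{t_i}$, and $\cT=\gen{\cO,C_i}$ by Lemma \ref{lem:ample} (i). Consider the open set
\[
\cU:=\{\cP\in\spc_\tri\cT\mid C_i\oplus(C_i\otimes C_i)\in\cP\text{ for some }i\}.
\]
By Lemma \ref{lem:key}, $\cU\subset\spc_\otimes\cT$. We show that $\spc_\otimes\cT\subset\{\cS(x)\mid x\in X\}\subset\cU$.

Let $\cP$ be a prime $\otimes$-ideal. As $X$ is noetherian, we can choose $K\notin\cP$ with minimal support. Let $x$ be a generic point of $\supp K$. If $F\notin\cP$, then $K\otimes F\notin\cP$, so $\supp K\subset\supp F$ by minimality, and $F\notin\cS(x)$. Thus $\cS(x)\subset\cP$, and Lemma \ref{lem:local} forces equality.

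Next let $x\in X$, say $x\in X_{t_i}$, and choose $K$ with support $\overline{\{x\}}$. Then $\cS(x)$ contains $C_i$ and $C_i\otimes C_i$, but not $K$. Any thick subcategory $\cI\supsetneq\cS(x)$ is a $\otimes$-ideal by Lemma \ref{lem:key} (i), so it contains $K$ by Lemma \ref{lem:local}. Hence $\cS(x)$ is a prime thick subcategory, with $\cS(x)^+=\gen{\cS(x),K}$, and it lies in $\cU$. This proves that $\spc_\otimes\cT=\cU$ is open.

It remains to identify the ringed spaces. The preimage of $U(\{F\})$ under the surjection $\cS\colon X\to\cU$ is $X\setminus\supp F$, and these sets are exactly the open subsets of $X$. Since $X$ is a $T_0$-space, $\cS$ is a homeomorphism, and we identify $X$ with $\cU$. An open set $V\subset X$ is then open in both spectra, and for both of them $\cT(V)=\cT/\{F\mid F|_V\cong0\}$. Evaluation at $\cO$ and restriction to $V$ give maps of presheaves of rings (of $k$-algebras, if $X$ is over $k$)
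\[
Z(\cT(V))\xrightarrow{\ e\ }\End_{\cT(V)}(\cO)\xrightarrow{\ r\ }\Gamma(V,\cO).
\]
It suffices to study them on the basis of open sets $V=X_s$ that lie in some $X_{t_i}$. Let $d$ be the degree of $s$.
\begin{itemize}
\item The map $r$ is injective, by Lemma \ref{lem:ample} (iii) applied to the numerator of a fraction.
\item The map $re$ is surjective. Indeed, by Lemma \ref{lem:ample} (ii), a function on $V$ can be written as $a/s^n$ with $a\in\Gamma(X,\cO(nd))$. The fractions $F\xrightarrow{a}F(nd)\xleftarrow{s^n}F$ are natural in $F$, and define a central element with this image.
\item An element $\eta$ is locally nilpotent if and only if $e(\eta)$ is nilpotent. Indeed, $C_i\cong0$ in $\cT(V)$, so $\cT(V)=\gen{\cO}$, and Lemma \ref{lem:nil} applies with $\theta=\eta$.
\end{itemize}
So $r$ is bijective, $e$ is surjective, and they induce $Z(\cT(V))_\lred\cong\End_{\cT(V)}(\cO)_\red\cong\Gamma(V,\cO)_\red$. Sheafifying finishes the proof.
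\end{proof}

The reconstruction theorem follows, over an arbitrary field. By a variety we mean an integral scheme of finite type.

\begin{corollary}[Bondal--Orlov, Ballard]\label{cor:BO}
Let $X$ and $Y$ be Gorenstein projective varieties over a field $k$, and suppose that $\omega_X$ or $\omega_X^{-1}$ is ample.
\begin{enumerate}
\item The $k$-scheme $X$ can be recovered from the $k$-linear triangulated category $\perf X$.
\item If $\perf X\simeq\perf Y$ as $k$-linear triangulated categories, then $X\cong Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Serre duality, $\perf Y$ has the Serre functor $\mathbb S=-\otimes\omega_Y[\dim Y]$, and likewise for $X$. Let $\spec^\ser\perf Y$ be the space of prime thick subcategories $\cP$ with $\mathbb S(\cP)=\cP$, equipped with the restriction of $\cO_\tri$. A Serre functor is unique up to isomorphism, so this ringed space over $k$ depends only on the $k$-linear triangulated category. Every $\otimes$-ideal is fixed by $\mathbb S$. So Theorem \ref{thm:main} identifies $Y$ with an open ringed subspace of $\spec^\ser\perf Y$, and likewise for $X$.

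On $X$, take $\cO(1)$ to be a positive or negative power of $\omega_X$. If $\mathbb S(\cP)=\cP$ and $F\in\cP$, then $(\cP:F)$ contains every $\cO(n)$. By Lemmas \ref{lem:ample} (i) and \ref{lem:key} (ii), $\cP$ is a prime $\otimes$-ideal. Hence $X\cong\spec^\ser\perf X$, which proves (i).

An equivalence as in (ii) therefore gives an open immersion $Y\hookrightarrow X$ of $k$-schemes. Its image is closed because $Y$ is proper, so it is all of the connected scheme $X$.
\end{proof}

\section{A categorical criterion for openness}

The objects $C_i$ are not an artifact of our proof: openness always comes from objects of this kind.

\begin{prop}\label{prop:criterion}
Let $\cT$ be an essentially small rigid tt-category, and let $\cP\in\spc_\tri\cT$. Then $\cP$ has a neighborhood in $\spc_\tri\cT$ consisting of prime $\otimes$-ideals if and only if there is an object $C$ with $\cT=\gen{\one,C}$ and $C\oplus(C\otimes C)\in\cP$.
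\end{prop}

\begin{proof}
The condition is sufficient by Lemma \ref{lem:key}. Conversely, choose $C\in\cP$ such that every prime thick subcategory containing $C$ is a prime $\otimes$-ideal. In particular $C\otimes C\in\cP$. Suppose that some object $F$ lies outside $\gen{\one,C}$. As in \cite[Section 2]{Mka25}, Zorn's lemma gives a thick subcategory $\cQ\supset\gen{\one,C}$ that is maximal subject to $F\notin\cQ$, and it is prime with $\cQ^+=\gen{\cQ,F}$. Then $\cQ$ is a proper $\otimes$-ideal containing $\one$, which is absurd.
\end{proof}

\begin{example}
The object $C\otimes C$ cannot be dropped from Lemma \ref{lem:key} (i). On $\mathbb P^1_k$, take $C=\cO(1)$. The thick subcategory $\gen{C}$ is proper and contains an invertible object, so it is not a $\otimes$-ideal.
\end{example}

\begin{remark}
For a noetherian scheme $X$ without an ample line bundle, we have no explicit choice of $C$, but two general theorems provide one. First, $\perf X=\gen{G}$ for some $G$ \cite[Theorem 3.1.1]{BV03}. Second, for an affine open $V$, the functor $\perf X/\{F\mid F|_V\cong0\}\to\perf V=\gen{\cO_V}$ is fully faithful \cite[Section 5.2]{TT90}. So $G$ is built from $\cO$ and finitely many objects vanishing on $V$, and we let $C$ be their sum. Together with (A) and (B), Lemma \ref{lem:key} then recovers Matsukawa's openness theorem for noetherian schemes. In this wider generality the argument is no longer self-contained.
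\end{remark}

\end{document}
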